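\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Phase Transitions in Asymmetric Quantum Crystals\\ of Arbitrary Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum anharmonic oscillators on $\mathbb{Z}^d$ with a nearest neighbor attraction of intensity $J$ and a continuous confining potential, with no symmetry assumed. Kargol and Kozitsky found a jump of the polarization for $d\geq3$, when both the mass and $J$ are large. We prove that, for large $J$, the jump occurs at every mass and every temperature if $d\geq2$, and in the ground state if $d\geq1$. These dimensions are optimal. We give an explicit upper bound for the threshold in $J$. For every convex potential it is sharp up to a factor depending on $d$ only. For an arbitrary potential we find the exact limit of the threshold at large mass and low temperature. The proofs use a Peierls argument for path measures and a comparison with a symmetric oscillator.
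\end{abstract}

\section{Introduction and Setup}

A quantum crystal can order only if the interaction overcomes both the thermal and the zero-point motion of its particles. For lattices of anharmonic oscillators with an even potential, this competition is fairly well understood. Long range order in dimensions $d\geq3$ was derived in \cite{DLP,PK} from the infrared estimates of \cite{FSS}. For $d\geq2$ it was obtained by Peierls arguments in \cite{AKR,Sk}. In the opposite direction, for a class of even potentials a small mass suppresses ordering at all temperatures \cite{AKKR}. For the quartic double well in $d\geq3$, the known necessary and sufficient conditions involve the same combination of parameters \cite{KKK}.

Without symmetry, the field at which phases coexist is not known in advance, and much less has been proven. Kargol and Kozitsky \cite{KK} showed that, for a general continuous potential, the polarization jumps at some value of the field if $d\geq3$ and both the mass and the interaction intensity are large enough. Their argument needs $d\geq3$ for the infrared estimates, and a large mass to keep the paths nearly constant. As far as we know, this has remained the best result for such potentials; see the later accounts \cite{KKK,Book,Rev}.

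Here we remove the condition on the mass, reach the lowest possible dimension, and estimate the threshold from both sides. The existence proof combines contours with chessboard estimates, as in \cite{GJS,FL,FILS}. Deducing a first order transition from a forbidden range of values while a parameter is varied follows the idea of \cite{KS}. We add to this scheme an estimate, obtained by shifting all paths at once, which depends neither on the field nor on the potential outside a bounded interval. We also use time slices adapted to the interaction. The converse uses duplicated variables and Ginibre's inequality \cite{G}, followed by an argument of Dobrushin type. It is related to the comparison with reference models in \cite{KP}, and its hypothesis is a modulus of convexity, as in \cite{AC}.

Let $\Lambda=(-L,L]^d\cap\mathbb{Z}^d$, $L\geq2$, be a box with periodic boundary conditions. We put $\hbar=1$ and consider
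\begin{equation}\label{H}
H_\Lambda=\sum_{\ell\in\Lambda}\left[-\frac{1}{2m}\frac{\partial^2}{\partial q_\ell^2}+W(q_\ell)-hq_\ell\right]-J\sum_{\langle\ell\ell'\rangle}q_\ell q_{\ell'} ,
\end{equation}
where $m,J>0$, $h\in\mathbb{R}$, and the last sum is over unordered pairs of neighbors. The potential $W$ is continuous, and $W(x)\geq A|x|^{s}-A'$ for some $A>0$, $A'\in\mathbb{R}$ and $s>2$. This is the model of \cite{KK}, where $W(x)=ax^2/2+V_0(x)$ and the inverse temperature is $\beta=1$. We allow all $\beta\in(0,\infty]$, with $1/\infty=0$, and define the local pressures
\[
p_{\Lambda,\beta}(h)=\frac{1}{\beta|\Lambda|}\log{\rm trace}\,e^{-\beta H_\Lambda},\qquad
p_{\Lambda,\infty}(h)=-\frac{1}{|\Lambda|}\inf{\rm spec}\,H_\Lambda .
\]

\begin{proposition}\label{press}
For each $\beta\in(0,\infty]$, the convex functions $p_{\Lambda,\beta}$ converge as $L\to\infty$ to a finite convex function $p_\beta$. Moreover, $p_{\Lambda,\beta}\to p_\infty$ if $L$ and $\beta$ tend to infinity together.
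\end{proposition}

The global polarization is $M(h)=p_\beta'(h)$. It is defined outside an at most countable set, and where defined it is the limit of the mean displacements. The next definition is thus that of \cite{KK}, extended to ground states.

\begin{definition}
There is a phase transition at given $m$, $\beta$, $J$ if $M$ has a jump at some $h_*\in\mathbb{R}$. We denote by $J_-=J_-(m,\beta)$ the infimum of the $J$ with this property. We denote by $J_+=J_+(m,\beta)$ the infimum of those $J_*\geq0$ for which every $J>J_*$ has this property.
\end{definition}

Clearly $J_-\leq J_+$. We compare these thresholds with two explicit quantities. The first is
\[
J_0=\sup\{J\geq0:\ W(x)-dJx^2\ \text{is convex}\},
\]
with $J_0=0$ if $W$ is not convex. To define the second, let
\[
\Omega(R)=\inf_{x_0\in\mathbb{R}}\ \inf_{l\ {\rm affine}}\ \max_{|x-x_0|\leq R}|W(x)-l(x)| .
\]
This nondecreasing function measures how nearly affine $W$ can be on an interval of length $2R$. Set
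\begin{equation}\label{Js}
J^\sharp=J^\sharp(m,\beta)=\inf_{R>0}\ \frac{1}{R^2}\max\left\{\Omega(R),\ \frac1\beta,\ \frac{1}{mR^2}\right\}<\infty .
\end{equation}

\begin{theorem}\label{T1}
Let $d\geq2$ and $\beta\in(0,\infty]$, or let $d=1$ and $\beta=\infty$. There exist $c_d,C_d>0$, depending on $d$ only, such that the following holds for every $W$ and every $m>0$.
\begin{itemize}
\item[(i)] $J_+\leq C_dJ^\sharp$. That is, there is a phase transition for every $J>C_dJ^\sharp$.
\item[(ii)] If $W(x)+bx^2$ is convex for some $b\geq0$, then $J_-\geq c_d(J^\sharp-64b)$. In particular, for every convex $W$,
\[
c_dJ^\sharp\leq J_-\leq J_+\leq C_dJ^\sharp .
\]
\item[(iii)] $J_-\geq J_0$, and both $J_-$ and $J_+$ tend to $J_0$ as $\min\{m,\beta\}\to\infty$.
\end{itemize}
If $d=1$ and $\beta<\infty$, there is no phase transition at any $J$.
\end{theorem}

Since $J^\sharp$ is nonincreasing in $m$, the theorem of \cite{KK} holds for all $d\geq2$ with an \emph{arbitrary} $m_*>0$ and $J_*=C_dJ^\sharp(m_*,1)$. For polynomials we can cover all values of the parameters. The case of convex $W$ is already contained in Theorem \ref{T1}.

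\begin{theorem}\label{T2}
Let $d$ and $\beta$ be as in claims (i)--(iii) of Theorem \ref{T1}, and let $W$ be a polynomial of degree $2r\geq4$. The following holds with constants $c,C>0$ depending on $d$ and $W$ only.
\begin{itemize}
\item[(i)] If $\min\{m,\beta\}\leq1$, then
\[
c\left(m^{-\frac{r-1}{r+1}}+\beta^{-\frac{r-1}{r}}\right)\leq J_-\leq J_+\leq C\left(m^{-\frac{r-1}{r+1}}+\beta^{-\frac{r-1}{r}}\right).
\]
\item[(ii)] If $\min\{m,\beta\}\geq1$ and $W$ is not convex, then
\[
c\left(\beta^{-1}+e^{-C\sqrt m}\right)\leq J_-\leq J_+\leq C\left(\beta^{-1}+e^{-c\sqrt m}\right).
\]
\end{itemize}
\end{theorem}

The power of $m$ in (i) is that of the quantum rigidity known for even polynomials \cite{KKK,Rev}. Claim (ii) reflects tunneling, and shows that the lower bound $c_dJ^\sharp$ cannot hold for all nonconvex potentials. We do not prove that $J_-=J_+$, we do not treat the single value $J=J_0$, and we do not identify the constant in the tunneling exponent.

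\section{Proof of the Theorems}

We first collect known facts, as Propositions, and then state three Lemmas. Section \ref{S3} contains comments on the former and proofs of the latter.

Let $\beta<\infty$, and let $\mathcal{C}$ be the space of continuous $\beta$-periodic real functions. Let $w_m$ be the Brownian loop measure on $\mathcal{C}$: the point $\omega(0)$ is distributed according to $(m/2\pi\beta)^{1/2}\dd x$, and $\omega-\omega(0)$ is an independent Brownian bridge with variance parameter $1/m$. This measure is invariant under adding a constant to $\omega$. By the Feynman--Kac formula, ${\rm trace}\,e^{-\beta H_\Lambda}$ is the normalizing constant of the probability measure
\begin{equation}\label{mu}
\mu(\dd\omega)\ \propto\ e^{-I(\omega)}\prod_{\ell\in\Lambda}w_m(\dd\omega_\ell),
\end{equation}
where, with $U(x)=W(x)-dJx^2-hx$,
\[
I(\omega)=\sum_{\ell}\int_0^\beta U(\omega_\ell)\,\dd\tau+\frac J2\sum_{\langle\ell\ell'\rangle}\int_0^\beta(\omega_\ell-\omega_{\ell'})^2\,\dd\tau .
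\]
We write $\mu(F)$ for the expectation of $F$. For $\eta\in\mathcal{C}$, let $\nu_\eta$ be the probability measure proportional to $\exp(-\int_0^\beta[W(\omega)-\eta\omega]\dd\tau)\,w_m(\dd\omega)$.

\begin{proposition}[Correlation inequalities]\label{corr}
(a) Under $\mu$ and under each $\nu_\eta$, square integrable increasing functionals have nonnegative covariance. In particular, $\mu$ is stochastically increasing in $h$.

(b) Let $\Psi(\tau,u)$ be continuous, even in $u$, and at least quadratically growing in $u$. Let $\nu$ be the probability measure proportional to $\exp(-\int_0^\beta\Psi(\tau,u(\tau))\dd\tau)\,w_m(\dd u)$. Then $\nu(u(0)u(\tau))$ does not increase if one adds to $\Psi$ a continuous function that is even in $u$ and nondecreasing in $|u|$.
\end{proposition}

\begin{proposition}[Reflection positivity bounds]\label{rp}
(a) Let $\beta/t$ be an even integer and $Z$ a closed interval. For $\ell\in\Lambda$ and $0\leq k<\beta/t$, let $A_{\ell,k}$ be the event that $\omega_\ell(\tau)\in Z$ for all $\tau\in[kt,(k+1)t]$. Let $A$ be the intersection of all these events. Then any $n$ distinct events $A_{\ell,k}$ occur together with probability at most $\mu(A)^{nt/(\beta|\Lambda|)}$.

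(b) For step functions $f_\ell$ and $g_{\ell\ell'}$ with jumps at rational multiples of $\beta$,
\begin{align}
\mu\Big(\exp\sum_\ell\int_0^\beta f_\ell\,\dd\omega_\ell\Big)&\leq\exp\Big(\frac1{2m}\sum_\ell\int_0^\beta f_\ell^2\,\dd\tau\Big),\label{gt}\\
\mu\Big(\exp\sum_{\langle\ell\ell'\rangle}\int_0^\beta g_{\ell\ell'}(\omega_\ell-\omega_{\ell'})\,\dd\tau\Big)&\leq\exp\Big(\frac1{2J}\sum_{\langle\ell\ell'\rangle}\int_0^\beta g_{\ell\ell'}^2\,\dd\tau\Big).\label{gs}
\end{align}
In (\ref{gs}), each pair has a fixed orientation.
\end{proposition}

Both directions of our results are governed by the second difference
\[
\Delta_yW(x)=W(x+y)+W(x-y)-2W(x).
\]

\begin{lemma}\label{exist}
Let $d$ and $\beta$ be as in claims (i)--(iii) of Theorem \ref{T1}. There exists $K\geq1$, depending on $d$ only, with the following property. Suppose that $x_0\in\mathbb{R}$ and $\delta,y,B>0$ satisfy
\begin{equation}\label{A1}
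dJy^2-\tfrac12\Delta_yW(x)\geq B\qquad\text{for all }\ |x-x_0|\leq2\delta .
\end{equation}
Suppose also that, with $S=\delta\sqrt{mB}$,
\begin{equation}\label{A2}
\min\{\beta B,\ \beta J\delta^2,\ S\}\geq K,\qquad J\delta^2\geq Be^{-S/K}.
\end{equation}
Then $M$ has a jump of size at least $\delta$.
\end{lemma}

\begin{lemma}\label{comp}
Let $\beta<\infty$. Let $\Phi$ be even, continuous and at least quadratically growing. Assume that $y\mapsto\Delta_yW(x)-\Phi(y)$ is nondecreasing on $[0,\infty)$ for every $x$. Let $\nu$ be the probability measure proportional to $\exp(-\int_0^\beta\Phi(u)\dd\tau)\,w_{2m}(\dd u)$, and put
\[
\chi=2\int_0^\beta\nu(u(0)u(\tau))\,\dd\tau .
\]
If $2dJ\chi<1$, then $0\leq p''_{\Lambda,\beta}(h)\leq\chi/(1-2dJ\chi)$ for all $\Lambda$ and $h$.
\end{lemma}

A two-sided bound on the second derivative passes to pointwise limits, as a Lipschitz bound on the first derivative. Hence Lemma \ref{comp} excludes a phase transition at the given $\beta$. It also excludes one at $\beta=\infty$ if $2dJ\chi$ stays below a constant smaller than $1$ for all large $\beta$.

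\begin{lemma}\label{absent}
Let $R,E>0$ be such that $\Omega(R)\geq E$, $\beta E\geq1$, $mR^2E\geq1$, and $W(x)+Ex^2/(4R^2)$ is convex. Then, with absolute constants $c,C>0$,
\[
J_-\geq\frac{cE}{dR^2}\max\left\{\frac1{\beta E},\ \exp\left(-C\sqrt{mR^2E}\right)\right\}.
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{T1}:}
(i) Take $C_d=256K^2$ and $J>C_dJ^\sharp$. There exist $R$, $x_0$ and an affine $l$ such that
\[
JR^2>C_d\max\Big\{\max_{|x-x_0|\leq R}|W(x)-l(x)|,\ \frac1\beta,\ \frac1{mR^2}\Big\}.
\]
Put $y=R/2$, $\delta=R/4$ and $B=J\delta^2$. For $|x-x_0|\leq2\delta$, the left-hand side of (\ref{A1}) is at least $JR^2/4-2JR^2/C_d\geq B$. Furthermore, $\beta B=\beta J\delta^2\geq C_d/16\geq K$ and $S=\sqrt{mJR^4}/16\geq K$. The last condition in (\ref{A2}) is trivial. So Lemma \ref{exist} applies.

(ii) We may assume that $J^\sharp>64b$. The function $E(R)=\max\{1/\beta,1/(mR^2)\}$ is nonincreasing and tends to infinity as $R\to0$. The inequality $\Omega(R)\leq E(R)$ therefore holds for small $R$. It cannot hold for all $R$, since $J^\sharp>0$. By monotonicity, there is $R$ with $\Omega(R)>E(R)$ and $\Omega(R/2)\leq E(R/2)$. Then
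\[
J^\sharp\leq4E(R/2)/R^2\leq16E(R)/R^2 ,
\]
so that $b<E(R)/(4R^2)$. Lemma \ref{absent} applies with $E=E(R)$, and one of the numbers $\beta E$, $mR^2E$ equals $1$. This gives $J_-\geq c_dJ^\sharp$.

(iii) If $J_0>0$, then $W(x)-dJ_0x^2$ is convex, and we may take $\Phi(y)=2dJ_0y^2$ in Lemma \ref{comp}. The measure $\nu$ is then Gaussian, and $\chi=1/(2dJ_0)$ for every finite $\beta$. Hence $J_-\geq J_0$, as one also expects from \cite{BL}.

Now let $J_1>J_0$. The continuous function $W(x)-dJ_1x^2$ is not convex, hence not midpoint convex. Thus $dJ_1y^2>\frac12\Delta_yW(x_0)$ for some $x_0$ and $y>0$. By continuity, (\ref{A1}) holds at $J=J_1$ with some $\delta>0$ and $0<B\leq J_1\delta^2$. It then holds for all $J\geq J_1$. If $m$ and $\beta$ are large enough, (\ref{A2}) also holds for all $J\geq J_1$. Therefore $J_+\leq J_1$ for such $m$ and $\beta$.

Finally, let $d=1$ and $\beta<\infty$. Consider the $L^2$ space of the finite measure $\exp(-\int_0^\beta W(\omega)\dd\tau)\,w_m(\dd\omega)$. The symmetric, strictly positive kernel
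\[
\mathcal{T}_h(\omega,\omega')=\exp\int_0^\beta\left[J\omega\omega'+h(\omega+\omega')/2\right]\dd\tau
\]
defines a Hilbert--Schmidt operator on it, analytic in $h$, because $W$ grows faster than $x^2$. The partition function equals ${\rm trace}\,\mathcal{T}_h^{2L}$, so $\beta p_\beta(h)=\log\|\mathcal{T}_h\|$. By the Perron--Frobenius theorem, this norm is a simple isolated eigenvalue. Hence $p_\beta$ is analytic. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{T2}:}
Chebyshev's lower bound for the maximum of a monic polynomial on an interval gives $\Omega(R)\geq c_0R^{2r}$ for all $R$, with some $c_0>0$. Also, $\Omega(R)\leq CR^{2r}$ for $R\geq1$, and $W(x)+bx^2$ is convex for some $b$. Put
\[
R_*=\max\{1,\ m^{-1/(2r+2)},\ \beta^{-1/(2r)}\}.
\]
Taking $R=R_*$ in (\ref{Js}), we get
\begin{equation}\label{up}
J_+\leq CR_*^{2r-2}.
\end{equation}
Next, take $R=\lambda R_*$ and $E=c_0R^{2r}$. If $\lambda$ is a large enough constant depending on $W$ only, all hypotheses of Lemma \ref{absent} hold.

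If $\min\{m,\beta\}\leq1$, then one of $\beta E$, $mR^2E$ equals a constant depending on $W$ only. Thus $J_-\geq cR_*^{2r-2}$, which together with (\ref{up}) proves (i).

If $\min\{m,\beta\}\geq1$, then $R$ and $E$ are constants, and Lemma \ref{absent} gives the lower bound in (ii). Since $W$ is not convex, there exist $x_0,y,\delta,B$ such that (\ref{A1}) holds for all $J>0$. If $\beta B\geq K$ and $\delta\sqrt{mB}\geq K$, Lemma \ref{exist} yields the upper bound in (ii). Otherwise $\beta$ or $m$ is bounded by a constant, and that bound follows from (\ref{up}). $\blacksquare$

\section{Comments and Proof of the Lemmas}\label{S3}

\subsection{Comments on Propositions}

For $\beta<\infty$, Proposition \ref{press} is proven in \cite{KP}; see also \cite{KK}. For $\beta\geq1$, the spectral theorem gives
\[
0\leq p_{\Lambda,\beta}-p_{\Lambda,\infty}\leq(p_{\Lambda,1}-p_{\Lambda,\infty})/\beta .
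\]
A product trial function bounds $p_{\Lambda,\infty}(h)$ from below uniformly in $\Lambda$. So the convergence as $\beta\to\infty$ is uniform in $\Lambda$, and the remaining claims follow.

If the time integrals in (\ref{mu}) are replaced by Riemann sums with an even number of equidistant nodes, the values at the nodes form a classical nearest neighbor ferromagnet. The corresponding path measures converge to $\mu$ in total variation, by dominated convergence. Proposition \ref{corr} consists of the resulting versions of the FKG inequality and of the second Griffiths inequality in Ginibre's form \cite{G}; see \cite{Book,KP}. Proposition \ref{rp}(b) is the limit of the Gaussian domination bound of \cite{FSS} for vector spins. For (\ref{gs}) the spins are the discretized loops. For (\ref{gt}) they are the configurations at fixed times, arranged on a ring.

Proposition \ref{rp}(a) is the chessboard estimate of \cite{FILS}. The measure $\mu$ is reflection positive for planes between sites because $J>0$. It is reflection positive for the planes $\tau=kt$ by the Markov property.

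\subsection{Proof of Lemmas \ref{comp} and \ref{absent}}

\noindent{\bf Proof of Lemma \ref{comp}:}
Fix $\eta\in\mathcal{C}$, and write two independent paths with law $\nu_\eta$ as $v+u$ and $v-u$. In these variables $w_m\otimes w_m$ is a multiple of $w_{2m}\otimes w_{2m}$. Conditionally on $v$, the law of $u$ is therefore proportional to
\[
\exp\Big(-\int_0^\beta\Delta_{u(\tau)}W(v(\tau))\,\dd\tau\Big)\,w_{2m}(\dd u).
\]
The field $\eta$ has dropped out, and the potential is even in $u$. The covariance of $\omega(0)$ and $\omega(\tau)$ is twice the mean of $u(0)u(\tau)$. Hence Proposition \ref{corr} gives
\begin{equation}\label{cov}
0\leq{\rm Cov}_{\nu_\eta}(\omega(0),\omega(\tau))\leq\Gamma(\tau):=2\nu(u(0)u(\tau))
\end{equation}
for every $\eta$. This covariance is the functional derivative of $\nu_\eta(\omega(0))$ with respect to $\eta(\tau)$. So
\[
G(\eta)=\int_0^\beta\Gamma(\tau)\eta(\tau)\,\dd\tau-\nu_\eta(\omega(0))
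\]
is an increasing functional of at most linear growth.

Under $\mu$, the law of $\omega_0$ given the other paths is $\nu_\eta$ with $\eta=h+J\sum_{\ell\sim0}\omega_\ell$, the sum being over the $2d$ neighbors of $0$. For this $\eta$, translation invariance in space and time gives
\[
\mu(G(\eta))=\chi\left[h+2dJp'_{\Lambda,\beta}(h)\right]-p'_{\Lambda,\beta}(h).
\]
By Proposition \ref{corr}(a), the left-hand side is nondecreasing in $h$. Differentiating, we get $(1-2dJ\chi)p''_{\Lambda,\beta}\leq\chi$. $\blacksquare$

\medskip\noindent{\bf Proof of Lemma \ref{absent}:}
Let $\varrho$ be the nonnegative measure that is the second derivative of $\widetilde W(x)=W(x)+Ex^2/(4R^2)$. On any open interval $Q$ of length $2R$, the chord of $\widetilde W$ exceeds $\widetilde W$ by an amount between $0$ and $R\varrho(Q)/2$. The added parabola is within $E/8$ of an affine function on $Q$. Hence $E\leq\Omega(R)\leq R\varrho(Q)/4+E/8$, and so $\varrho(Q)\geq2E/R$. For every $x$ and almost every $y>0$, we thus have
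\[
\frac{\partial}{\partial y}\Delta_y\widetilde W(x)=\varrho((x-y,x+y))\geq\frac{2E}{R}\Big\lfloor\frac yR\Big\rfloor\geq\frac{2E}{R^2}(y-R)_+ .
\]
Therefore Lemma \ref{comp} applies with
\[
\Phi(y)=E\phi(y/R),\qquad\phi(z)=(|z|-1)_+^2-z^2/2 .
\]
Note that
\begin{equation}\label{phi}
z^2/4-3\leq\phi(z)\leq z^2/2 .
\end{equation}

Let $\beta$ be finite. Rescaling $u=Rz$ and $\tau=s/E$, we get
\[
\chi=\frac{2R^2}{E}\tilde\chi,\qquad\tilde\chi=\int_0^{\tilde\beta}\langle z(0)z(s)\rangle\,\dd s .
\]
The brackets refer to the oscillator with potential $\phi$, mass $\tilde m=2mR^2E\geq1$ and inverse temperature $\tilde\beta=\beta E\geq1$. By the remark after Lemma \ref{comp}, which also covers $\beta=\infty$, it suffices to prove that
\begin{equation}\label{chi}
\tilde\chi\leq C\min\{\tilde\beta,\ e^{C\sqrt{\tilde m}}\}.
\end{equation}

By Jensen's inequality, (\ref{phi}), and the formula for the harmonic partition function,
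\[
\frac{\tilde\beta}{8}\langle z(0)^2\rangle\leq\log\Big\langle\exp\int_0^{\tilde\beta}\frac{z^2}8\,\dd s\Big\rangle\leq3\tilde\beta+\log\Big(2\cosh\frac{\tilde\beta}{4\sqrt{\tilde m}}\Big).
\]
Thus $\langle z(0)^2\rangle\leq32$, and $\tilde\chi\leq32\tilde\beta$ by the Cauchy--Schwarz inequality.

For the second bound, let $e_0<e_1<\dots$ be the eigenvalues of this oscillator and $\psi_k$ its normalized real eigenfunctions. Put $\lambda_k=e_k-e_0$. By (\ref{phi}),
\begin{equation}\label{ek}
\frac{k+1/2}{\sqrt{2\tilde m}}-3\leq e_k\leq\frac{k+1/2}{\sqrt{\tilde m}},\qquad(\psi_k,z^2\psi_k)\leq4(e_k+3).
\end{equation}
We bound the gap $\lambda_1$ by a standard argument, cf.\ \cite{KiS}. By (\ref{ek}), at least half of the integral of $\psi_k^2$ comes from $[-6,6]$ when $k=0,1$. On this interval, Gronwall's inequality for $\psi_k''=2\tilde m(\phi-e_k)\psi_k$ gives
\[
|\psi_k(z)|\leq e^{C\sqrt{\tilde m}}\left(|\psi_k(0)|+|\psi_k'(0)|\right).
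\]
Since $\psi_0$ is even and $\psi_1$ is odd, both $|\psi_0(0)|$ and $|\psi_1'(0)|$ are at least $e^{-C\sqrt{\tilde m}}$, with a larger $C$. The identity $2\tilde m\lambda_1\int_0^\infty\psi_0\psi_1\,\dd z=\psi_0(0)\psi_1'(0)$ then yields $\lambda_1\geq e^{-C\sqrt{\tilde m}}$.

Now let $0\leq s\leq\tilde\beta/2$, so that $\tilde\beta-s\geq\max\{s,1/2\}$. For $(j,k)\neq(0,0)$ we have $s\lambda_j+(\tilde\beta-s)\lambda_k\geq s\lambda_1/2+\lambda_k/4$. Moreover, $(\psi_0,z\psi_0)=0$. Hence
\begin{align*}
\langle z(0)z(s)\rangle&\leq\sum_{j,k}(\psi_j,z\psi_k)^2e^{-s\lambda_j-(\tilde\beta-s)\lambda_k}\\
&\leq e^{-s\lambda_1/2}\sum_k(\psi_k,z^2\psi_k)e^{-\lambda_k/4}\leq C\sqrt{\tilde m}\,e^{-s\lambda_1/2},
\end{align*}
where the last step uses (\ref{ek}). Integrating, and using the symmetry $s\mapsto\tilde\beta-s$, we get $\tilde\chi\leq C\sqrt{\tilde m}/\lambda_1$. This proves (\ref{chi}). $\blacksquare$

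\subsection{The Main Estimate}

From now on we assume (\ref{A1}) and (\ref{A2}). Fix $\epsilon\in(0,1)$, to be chosen later depending on $d$ only. Take $K_0\geq1$ with $2e^{-K_0/2}\leq\epsilon$, and put
\[
T_0=K_0\max\{1/B,\ 1/(J\delta^2)\}.
\]
We require $K\geq4K_0$, so that $\beta\geq4T_0$. If $\beta<\infty$, we choose an even $N\geq4$ with $T:=\beta/N\in[T_0,2T_0]$, and consider only boxes with $2L\geq N$. If $\beta=\infty$, we put $T=T_0$ and $N=2L$, and work in the box $\Lambda$ at the finite inverse temperature $NT$, which we again denote by $\beta$. By Proposition \ref{press}, in both cases the local pressures converge to the pressure that we want to study.

A \emph{cell} $\alpha=(\ell,k)$ is the set $\{\ell\}\times[kT,(k+1)T]$. The cells are the vertices of the discrete torus $\Lambda\times(\mathbb{Z}/N\mathbb{Z})$, which has spatial and temporal edges. Call a cell \emph{bad} if $|\omega_\ell(\tau)-x_0|<\delta$ at some point of it, and \emph{good} otherwise. Call the spatial edge between $(\ell,k)$ and $(\ell',k)$ \emph{steep} if
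\[
\Big|\int_{kT}^{(k+1)T}(\omega_\ell-\omega_{\ell'})\,\dd\tau\Big|\geq2\delta T .
\]

\begin{lemma}\label{main}
If $K$ is large enough, depending on $\epsilon$ only, the following holds for every $h\in\mathbb{R}$. Any $k$ given spatial edges are all steep with probability at most $\epsilon^k$. Any $k$ given cells are all bad with probability at most $\epsilon^k$.
\end{lemma}

\noindent{\bf Proof:}
Fix the signs of the $k$ integrals, and apply (\ref{gs}) with $g=\pm2J\delta$ on the given edges and time intervals, and $g=0$ elsewhere. By Markov's inequality, each choice of signs has probability at most $e^{-2JT\delta^2k}$. Since $2e^{-2JT\delta^2}\leq2e^{-2K_0}\leq\epsilon$, the first claim follows.

For the second claim, divide each cell into $n=\lceil TB/S\rceil$ \emph{pieces} of duration $t=T/n$. Then $t\leq S/B$, and (\ref{A2}) gives $TB\leq2K_0e^{S/K}$. Consequently,
\begin{equation}\label{nt}
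\frac{m\delta^2}{t}\geq S,\qquad n\leq4K_0e^{S/K},\qquad
tB\geq\begin{cases}K_0,&n=1,\\ S/2,&n\geq2.\end{cases}
\end{equation}
Call a piece \emph{confined} if the path stays in $Z=[x_0-2\delta,x_0+2\delta]$ on it. Call it \emph{rough} if the oscillation of the path on it exceeds $\delta$. Every bad cell contains a confined or a rough piece.

\smallskip\emph{Confined pieces.} Let $A$ be the event that all paths stay in $Z$ at all times. Adding the same constant $\pm y$ to all paths preserves $\prod_\ell w_m$ and the differences $\omega_\ell-\omega_{\ell'}$. For $x\in Z$, (\ref{A1}) gives
\[
U(x)-\tfrac12U(x+y)-\tfrac12U(x-y)=dJy^2-\tfrac12\Delta_yW(x)\geq B ,
\]
whatever $h$ is. By the Cauchy--Schwarz inequality, with all integrals taken with respect to $\prod_\ell w_m$,
\[
\int e^{-I(\omega)}\geq\Big(\int_Ae^{-I(\omega+y)}\Big)^{1/2}\Big(\int_Ae^{-I(\omega-y)}\Big)^{1/2}\geq e^{\beta|\Lambda|B}\int_Ae^{-I(\omega)} .
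\]
Thus $\mu(A)\leq e^{-\beta|\Lambda|B}$. The number $\beta/t=nN$ is even, so Proposition \ref{rp}(a) gives
\begin{equation}\label{conf}
\mu(k\text{ given pieces are confined})\leq e^{-tBk}.
\end{equation}

\emph{Rough pieces.} Put $\delta_j=2^{-j/4}\delta/11$ for $j\geq1$, so that $2\sum_j\delta_j<\delta$. Each dyadic point of a piece, other than its right end, is reached from its left end by at most one dyadic step of each generation. By continuity, a rough piece therefore contains, for some $j\geq1$, a dyadic subinterval of length $2^{-j}t$ on which the increment of the path exceeds $\delta_j$ in absolute value.

In each of $k$ given pieces, fix $j$, the subinterval and the sign of the increment. Apply (\ref{gt}) with $f=\pm m\delta_j2^j/t$ on these subintervals and $f=0$ elsewhere. By Markov's inequality, the probability of this choice is at most the product, over the pieces, of the factors
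\[
\exp\left(-m\delta_j^22^j/(2t)\right)\leq\exp\left(-2^{j/2}S/242\right).
\]
Here we used (\ref{nt}). If $K\geq2420$, then $\sum_{j\geq1}2^{j+1}\exp(-2^{j/2}S/242)\leq e^{-S/242}$. Summing over all choices, we obtain
\begin{equation}\label{rough}
\mu(k\text{ given pieces are rough})\leq e^{-Sk/242}.
\end{equation}

Now choose, in each of $k$ given cells, one piece and one of the two types. Combine (\ref{conf}) and (\ref{rough}) by the Cauchy--Schwarz inequality, and sum over the choices. The probability that all $k$ cells are bad is then at most
\[
\left[n\left(e^{-tB/2}+e^{-S/484}\right)\right]^k .
\]
By (\ref{nt}), the bracket is at most $\epsilon/2+e^{-S/484}$ if $n=1$, and at most $8K_0e^{S/K-S/484}$ if $n\geq2$. Since $S\geq K$, both are at most $\epsilon$ for $K$ large enough. $\blacksquare$

\subsection{Proof of Lemma \ref{exist}}

\emph{Long range order at every field.} For $\alpha=(\ell,k)$, put $\sigma_\alpha=1$ if $\omega_\ell(kT)\geq x_0$, and $\sigma_\alpha=-1$ otherwise. Call an edge \emph{broken} if $\sigma$ differs at its ends. On a good cell, $\sigma_\alpha(\omega_\ell(\tau)-x_0)\geq\delta$ throughout, by continuity. Hence a broken edge has a bad end or is a steep spatial edge.

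Consider $k$ edges in a two-dimensional coordinate plane of the torus of cells. If all of them are broken, then at least $k/2$ of them are steep, or at least $k/8$ of their at most $2k$ ends are bad. By Lemma \ref{main},
\begin{equation}\label{peierls}
\mu(\text{all $k$ edges are broken})\leq2^k\epsilon^{k/2}+4^k\epsilon^{k/8}\leq(6\epsilon^{1/8})^k .
\end{equation}

Let $\alpha$ and $\alpha'$ lie on one coordinate line, of period $n_1$. This line lies in a coordinate plane whose other period satisfies $n_2\geq n_1\geq4$. Indeed, for a temporal line we add a spatial direction. For a spatial line we add another spatial direction if $d\geq2$, and the temporal one if $d=1$, in which case $N=2L$.

In this plane, the duals of the broken edges form a graph with even degrees, which splits into edge-disjoint simple circuits. If $\sigma_\alpha\neq\sigma_{\alpha'}$, one of these circuits crosses the straight segment from $\alpha$ to $\alpha'$ an odd number of times. Let $k$ be its length. It crosses one of the first $k$ or one of the last $k$ edges of the segment. This is clear if $k\geq n_1$. If $k<n_1$, the circuit is contractible, has diameter at most $k/2$, and encloses exactly one of $\alpha,\alpha'$, which gives the same conclusion. There are at most $2k3^k$ such circuits. By (\ref{peierls}),
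\[
\mu(\sigma_\alpha\neq\sigma_{\alpha'})\leq\rho:=\sum_{k\geq4}2k\,(18\epsilon^{1/8})^k .
\]
Any two cells can be joined by at most $d+1$ coordinate segments. We now fix $\epsilon$ so that $2\epsilon+(d+1)\rho\leq1/4$. This also fixes $K$. Then any two cells are both good and have the same $\sigma$ with probability at least $3/4$.

Let $\theta(x)=\max\{-\delta,\min\{\delta,x-x_0\}\}$, and put
\[
\bar\omega=\frac1{\beta|\Lambda|}\sum_\ell\int_0^\beta\omega_\ell\,\dd\tau,\qquad
\bar\theta=\frac1{\beta|\Lambda|}\sum_\ell\int_0^\beta\theta(\omega_\ell)\,\dd\tau .
\]
The average of $\theta(\omega_\ell)$ over a cell lies in $[-\delta,\delta]$, and equals $\delta\sigma_\alpha$ if the cell is good. Averaging over pairs of cells, we obtain
\begin{equation}\label{lro}
\mu(\bar\theta^2)\geq\tfrac34\delta^2-\tfrac14\delta^2=\delta^2/2\qquad\text{for every }h .
\end{equation}

\emph{Choice of the field.} Let $D$ be the decreasing event that no path ever exceeds $x_0+\delta$. On $D$ we have $\bar\theta\geq\bar\omega-x_0$. So Proposition \ref{corr}(a) gives
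\[
\mu(\bar\theta)\geq\mu(\bar\theta\mid D)\geq\mu(\bar\omega\mid D)-x_0 .
\]
Let $p^D(h)$ be the local pressure with the path integral restricted to $D$, that is, with a Dirichlet wall at $x_0+\delta$. It is convex in $h$, and its derivative is $\mu(\bar\omega\mid D)$. A product of smooth trial functions supported in $(x_0+\delta/2,x_0+\delta)$ shows that $p^D(h)\geq h(x_0+\delta/2)-C$ for $h\geq0$. Also, $p^D(0)\leq p_{\Lambda,\beta}(0)\leq C$. Here $C$ does not depend on $L$ or $h$. By convexity,
\[
\mu(\bar\theta)\geq\frac{p^D(h)-p^D(0)}{h}-x_0\geq\frac\delta2-\frac{2C}{h},\qquad h>0 .
\]
Thus $\mu(\bar\theta)>0$ for large $h$, uniformly in $L$. The mirror argument gives $\mu(\bar\theta)<0$ for large negative $h$. By continuity, there is a bounded sequence $h_L$ such that $\mu(\bar\theta)=0$ at $h=h_L$. We pass to a subsequence along which $h_L\to h_*$.

Both $\bar\theta$ and $\bar\omega-\bar\theta$ are increasing functionals. By Proposition \ref{corr}(a) and (\ref{lro}), at $h=h_L$ we have
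\begin{equation}\label{var}
{\rm Var}_\mu(\bar\omega)\geq{\rm Var}_\mu(\bar\theta)\geq\delta^2/2 .
\end{equation}

\emph{The jump.} Let $p$ be the limiting pressure, and let $M_-\leq M_+$ be its one-sided derivatives at $h_*$. Convex functions that converge pointwise converge locally uniformly. Hence, for $\mu$ taken at $h=h_L$ and every real $s$,
\[
\frac1{\beta|\Lambda|}\log\mu\left(e^{s\beta|\Lambda|\bar\omega}\right)=p_{\Lambda,\beta}(h_L+s)-p_{\Lambda,\beta}(h_L)\longrightarrow p(h_*+s)-p(h_*).
\]
Given $\gamma>0$, choose $s>0$ so small that $p(h_*+s)-p(h_*)<s(M_++\gamma)$. For large $L$ and all $z\geq0$, Markov's inequality gives
\[
\mu(\bar\omega\geq M_++\gamma+z)\leq e^{-s\beta|\Lambda|z}.
\]
The analogous bound holds below $M_--\gamma$. As $\gamma$ is arbitrary, it follows that
\[
\limsup\,{\rm Var}_\mu(\bar\omega)\leq(M_+-M_-)^2/4 .
\]
Comparing this with (\ref{var}), we get $M_+-M_-\geq\sqrt2\,\delta\geq\delta$. $\blacksquare$

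\begin{thebibliography}{99}

\bibitem{AKKR} S. Albeverio, Yu. Kondratiev, Yu. Kozitsky, M. R\"ockner, Small mass implies uniqueness of Gibbs states of a quantum crystal, {\it Commun. Math. Phys.} {\bf 241} (2003), 69--90.

\bibitem{Book} S. Albeverio, Yu. Kondratiev, Yu. Kozitsky, M. R\"ockner, {\it The Statistical Mechanics of Quantum Lattice Systems: A Path Integral Approach}, EMS, Z\"urich, 2009.

\bibitem{Rev} S. Albeverio, Yu. Kozitsky, Yu. Kondratiev, M. R\"ockner, Phase transitions and quantum effects in anharmonic crystals, arXiv:1204.6279.

\bibitem{AKR} S. Albeverio, A. Kondratiev, A. Rebenko, Peierls argument and long-range order behavior of quantum lattice systems with unbounded spins, {\it J. Stat. Phys.} {\bf 92} (1998), 1137--1152.

\bibitem{AC} B. Andrews, J. Clutterbuck, Proof of the fundamental gap conjecture, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 899--916.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, {\it J. Funct. Anal.} {\bf 22} (1976), 366--389.

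\bibitem{DLP} W. Driessler, L. Landau, J. F. Perez, Estimates of critical lengths and critical temperatures for classical and quantum lattice systems, {\it J. Stat. Phys.} {\bf 20} (1979), 123--162.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, {\it Commun. Math. Phys.} {\bf 62} (1978), 1--34; II, {\it J. Stat. Phys.} {\bf 22} (1980), 297--347.

\bibitem{FL} J. Fr\"ohlich, E. H. Lieb, Phase transitions in anisotropic lattice spin systems, {\it Commun. Math. Phys.} {\bf 60} (1978), 233--267.

\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, {\it Commun. Math. Phys.} {\bf 50} (1976), 79--95.

\bibitem{G} J. Ginibre, General formulation of Griffiths' inequalities, {\it Commun. Math. Phys.} {\bf 16} (1970), 310--328.

\bibitem{GJS} J. Glimm, A. Jaffe, T. Spencer, Phase transitions for $\varphi^4_2$ quantum fields, {\it Commun. Math. Phys.} {\bf 45} (1975), 203--216.

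\bibitem{KKK} A. Kargol, Yu. Kondratiev, Yu. Kozitsky, Phase transitions and quantum stabilization in quantum anharmonic crystals, {\it Rev. Math. Phys.} {\bf 20} (2008), 529--595; arXiv:0710.2303.

\bibitem{KK} A. Kargol, Yu. Kozitsky, A phase transition in a quantum crystal with asymmetric potentials, {\it Lett. Math. Phys.} {\bf 79} (2007), 279--294; arXiv:math-ph/0611017.

\bibitem{KiS} W. Kirsch, B. Simon, Universal lower bounds on eigenvalue splittings for one dimensional Schr\"odinger operators, {\it Commun. Math. Phys.} {\bf 97} (1985), 453--460.

\bibitem{KS} R. Koteck\'y, S. Shlosman, First-order phase transitions in large entropy lattice models, {\it Commun. Math. Phys.} {\bf 83} (1982), 493--515.

\bibitem{KP} Yu. Kozitsky, T. Pasurek, Euclidean Gibbs states of interacting quantum anharmonic oscillators, {\it J. Stat. Phys.} {\bf 127} (2007), 985--1047; arXiv:math-ph/0609045.

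\bibitem{PK} L. A. Pastur, B. A. Khoruzhenko, Phase transitions in quantum models of rotators and ferroelectrics, {\it Theoret. Math. Phys.} {\bf 73} (1987), 1094--1104.

\bibitem{Sk} W. I. Skrypnik, LRO in lattice systems of linear classical and quantum oscillators. Strong n-n pair quadratic interaction, arXiv:cond-mat/9909207.

\end{thebibliography}

\end{document}
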